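\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\rank}{\operatorname{rank}}

\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{claim}[definition]{Claim}

\title{Amortized Cell-Probe Lower Bounds from Collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bhattacharya, Henzinger and Neumann~\cite{BHN} proved a general theorem on amortized cell-probe complexity and derived two lower bounds from it.
\begin{enumerate}
\item Maintaining a polynomial of degree $n$ over a field of size $n^{1+\Omega(1)}$ through $n$ root changes and $n$ evaluations takes $\Omega(n(\lg n/\lg\lg n)^2)$ probes.
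\item Maintaining an $n\times n$ matrix over a field of size $n^{\Theta(1)}$ through $n^2$ entry changes and $n$ matrix-vector products takes $\Omega(n^2(\lg n/\lg\lg n)^2)$ probes.
\end{enumerate}
We give short, self-contained proofs of all three results. The general theorem follows by averaging over one random interval. Both applications follow from one collision argument, which only needs to know that two random update sequences rarely agree on a query. The proofs also allow error probability $1/3$ per query.
\end{abstract}

\section{Introduction}

A dynamic data structure receives a sequence of \emph{inputs}, each of which is an update or a query. An amortized lower bound concerns the total cost of the sequence, however the data structure distributes its work. This paper simplifies the proofs of the amortized lower bounds in~\cite{BHN}.

\smallskip
\noindent {\bf The Cell-Probe Model.}
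In Yao's model~\cite{Yao}, everything a data structure remembers between inputs is kept in cells of $\Theta(\lg n)$ bits, with addresses of $O(\lg n)$ bits. A \emph{probe} reads or writes one cell, and only probes are charged. Queries, as well as updates, may write. We allow random coins, and require that on every fixed input sequence each query is answered correctly with probability at least $2/3$. Throughout, $n$ is sufficiently large and
\[
\lambda := \lg n/\lg\lg n .
\]

\noindent {\bf Previous Work.}
The chronogram method of Fredman and Saks~\cite{FS} cuts the past of a query into $\Theta(\lambda)$ epochs of geometrically growing length. Larsen~\cite{Lar1,Lar2} combined it with cell sampling~\cite{Siegel,PTW} to force $\Omega(\lambda)$ probes per epoch. This gave worst case bounds of $\Omega(\lambda^2)$ for weighted range counting and for polynomial evaluation. Clifford, Gr{\o}nlund and Larsen~\cite{CGL} extended the method to matrix-vector multiplication. In these proofs a small sample of cells suffices to answer many queries, and the answers are used to compress the updates of an epoch. Much of the work goes into telling the decoder cheaply \emph{which} queries the sample answers, and into showing that these queries together carry enough information.

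Larsen, Weinstein and Yu~\cite{LWY} instead use the sample to predict the answer to a single random query, and then appeal to list decoding. Their answers are single bits, so wrong predictions may cancel right ones. They handle this with a peak-to-average lemma, and Ko~\cite{Ko1} handles it with a verification round in a communication game.

\smallskip
\noindent {\bf Amortized lower bounds.}
Weinstein and Yu~\cite{WY} obtained an amortized $\Omega(\lambda^2)$ bound for weighted range counting from an unbalanced tree of intervals. Bhattacharya, Henzinger and Neumann~\cite{BHN} used this tree to prove their general theorem. They then gave a separate encoder and decoder for each application, relying in the matrix case on the well-spread sequences and the rank-sum lemma of~\cite{CGL}. Recently, Ko~\cite{Ko2} proved an amortized $\Omega(\lambda^2)$ bound for a different, Boolean, problem, using the verification game and information-theoretic estimates.

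The proofs below need no tree, no decoder and no communication game. Our main observation is that for the two problems of~\cite{BHN} it does not matter which queries the sample answers. The answers are so hard to guess that \emph{no} small family of predictors can be right as often as cell sampling promises. By the Cauchy--Schwarz inequality, this can be checked on \emph{pairs} of update sequences and a \emph{single} query, which takes one paragraph per problem.

\smallskip
\noindent {\bf Remark.}
The individual tools are known. Averaging over windows is due to Fredman and Saks~\cite{FS}; it is mentioned as a possible alternative in~\cite{BHN} and is used in~\cite{Ko2}. Claim~\ref{cl:sample} is Larsen's sampling step, viewed as a prediction as in~\cite{LWY}. Claim~\ref{cl:collision} is the collision calculation behind the leftover hash lemma~\cite{ILL} and the Johnson bound. Counting sparse matrices of low rank by a row basis and a column basis is an idea of Golovnev, Regev and Weinstein~\cite{GRW}. Our contribution is to show that these elementary steps suffice. Each is proved in full below.

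\subsection{Our Results}

Let $\O$ be a random sequence of $N=\Theta(n^\alpha)$ inputs, for a constant $\alpha>0$. For an interval $X$ of $\O$, we write $|X|$ for its length and $P(X)$ for the set of cells probed during $X$. Suppose that an interval $Y$ starts right after $X$ ends. A read is \emph{crossing} if it is made by a query in $Y$, its cell was written during $X$, and it is the first probe to that cell during $Y$. Let $C(X,Y)$ be the number of crossing reads. The following notion is Definition~1 of~\cite{BHN}.\footnote{There the constant $\delta$ is written as $1/(200(c+1002))$ with $c>0$ arbitrary, which is equivalent because $\delta$ can always be decreased. The precise meaning of $\simeq$ is immaterial. Theorem~\ref{thm:framework} only uses pairs with $|X|=\lfloor\gamma|Y|\rfloor$, while the proofs of Theorems~\ref{thm:omv} and~\ref{thm:poly} cover all pairs with $|X|\ge\gamma|Y|/2$.}

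\begin{definition}
\label{def:wb}
The sequence $\O$ is \emph{well-behaved} if there are constants $\kappa\in(0,1)$ and $\beta,\delta>0$ for which the following holds with $\gamma:=\lg^\beta n$. For every data structure and all consecutive intervals $X,Y$ with $|X|\simeq\gamma|Y|$ and $|Y|\ge N^\kappa$, at least one of these conditions fails:
\begin{enumerate}
\item $\E[|P(X)|]<|X|\lg^2 n$,
\item $\E[|P(Y)|]<|Y|\lg^2 n$,
\item $\E[C(X,Y)]<\delta\lambda|Y|$.
\end{enumerate}
\end{definition}

\begin{theorem}[{\cite[Theorem~3]{BHN}}]
\label{thm:framework}
On a well-behaved sequence of length $N$, every data structure makes $\Omega(N\lambda^2)$ probes in expectation.
\end{theorem}

The proof, in Section~\ref{sec:framework}, applies Definition~\ref{def:wb} only to the data structure at hand. The theorem therefore stays true if both it and the definition are restricted to, say, error-free data structures.

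\smallskip
\noindent {\bf Dynamic Online Matrix Vector Multiplication (OMv).}

\smallskip
\noindent
The data structure maintains a matrix $M\in\F^{n\times n}$, initially zero, over a finite field $\F$ of size $n^{\Theta(1)}$. An update assigns a value to one entry. A query is a vector $v\in\F^n$, and its answer is $Mv$. We prove the next theorem in Section~\ref{sec:omv}.

\begin{theorem}[{\cite[Theorem~4]{BHN}}]
\label{thm:omv}
Dynamic OMv has a well-behaved sequence with $n^2$ updates and $n$ queries.
\end{theorem}

\begin{corollary}
Every data structure for dynamic OMv makes $\Omega(n^2\lambda^2)$ expected probes on this sequence. In particular, its amortized update and query times satisfy $t_u=\Omega(\lambda^2)$ or $t_q=\Omega(n\lambda^2)$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:framework}. The expected total cost is at most $n^2t_u+nt_q$.
\end{proof}

\noindent {\bf Dynamic Polynomial Evaluation.}

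\smallskip
\noindent
The data structure maintains roots $r_1,\dots,r_n$, initially zero, in a finite field $\F$ of size $n^{1+\Omega(1)}$. An update assigns a value to one root. A query is an element $q\in\F$, and its answer is $\prod_i(q-r_i)$. We prove the next theorem in Section~\ref{sec:poly}.

\begin{theorem}[{\cite[Theorem~6]{BHN}}]
\label{thm:poly}
Dynamic polynomial evaluation has a well-behaved sequence with $n$ updates and $n$ queries.
\end{theorem}

\begin{corollary}
Every data structure for dynamic polynomial evaluation makes $\Omega(n\lambda^2)$ expected probes on this sequence. In particular, its amortized update and query times satisfy $\max(t_u,t_q)=\Omega(\lambda^2)$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:framework}. The expected total cost is at most $nt_u+nt_q$.
\end{proof}

\section{Proof of Theorem~\ref{thm:framework}}
\label{sec:framework}

Put $\ell_1:=\lceil N^\kappa\rceil$ and $\ell_{i+1}:=\ell_i+\lfloor\gamma\ell_i\rfloor$, so that $2\ell_i\le\ell_{i+1}\le(\gamma+1)\ell_i$. The largest $L$ with $\ell_{L+1}\le N/2$ satisfies $L=\Omega(\lambda)$. Choose $i\in\{1,\dots,L\}$ uniformly, and then a uniformly random interval of length $\ell_{i+1}$. Let $Y$ be its last $\ell_i$ inputs and $X$ the rest. Given $i$, each placement of the interval has probability at most $2/N$.

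Fix an execution of the data structure, and let $T$ be its number of probes. Given $i$, a probe falls in $X$ for at most $|X|$ placements and in $Y$ for at most $|Y|$ placements. Hence
\begin{equation}
\label{eq:work}
\E_{X,Y}\left[\frac{|P(X)|}{|X|}+\frac{|P(Y)|}{|Y|}\right]\le\frac{4T}{N}.
\end{equation}

A read can be crossing only if it lies in $Y$ and the preceding probe to its cell lies in $X$. If the two probes are $d$ inputs apart, this requires $d<\ell_{i+1}$, and it then happens for at most $\min(d,\ell_i)$ placements. Moreover,
\[
\sum_{i\,:\,\ell_{i+1}>d}\frac{\min(d,\ell_i)}{\ell_i}\le 1+\Bigl(1+\frac12+\frac14+\cdots\Bigr)=3,
\]
because every term after the first has $\ell_i>d$. Summing over all reads gives
\begin{equation}
\label{eq:cross}
\E_{X,Y}\left[\frac{C(X,Y)}{|Y|}\right]\le\frac{6T}{NL}.
\end{equation}

Now let the execution be random. By Definition~\ref{def:wb}, each of our pairs $X,Y$ satisfies
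\[
1\le\frac{\E[|P(X)|]}{|X|\lg^2n}+\frac{\E[|P(Y)|]}{|Y|\lg^2n}+\frac{\E[C(X,Y)]}{\delta\lambda|Y|}.
\]
Averaging over the pair and using \eqref{eq:work} and \eqref{eq:cross}, we obtain
\[
1\le\frac{\E[T]}{N}\left(\frac{4}{\lg^2n}+\frac{6}{\delta\lambda L}\right).
\]
Since $L=\Omega(\lambda)$, it follows that $\E[T]=\Omega(N\lambda^2)$. \qed

\section{Proof of Theorem~\ref{thm:omv}}
\label{sec:omv}

\subsection{Defining the random input sequence \texorpdfstring{$\O$}{O}}

We fill the matrix one cyclic diagonal at a time. For $j=1,\dots,n$, round $j$ assigns uniformly random values to the $n$ entries $(i,i+j)$, with indices taken modulo $n$, and then queries a uniformly random vector. All choices are independent. Every entry is set exactly once, and every round meets each row and each column once.

\subsection{Proving that \texorpdfstring{$\O$}{O} is well-behaved}

We use a criterion that does not mention data structures and that will also serve for polynomials. Let $u\in\{1,n\}$, and let $\O$ consist of independent inputs arranged in $n$ rounds, each with $u$ updates followed by one query. Thus $N=n(u+1)$.

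Take an interval $X$ with $|X|\ge N^{2/3}$ and one query position after $X$, and fix all other inputs. We write $x$ for the outcome of the inputs in $X$, $q$ for the query, and $f_x(q)$ for its correct answer. Given a constant $\varepsilon>0$, call two outcomes $x,x'$ \emph{close} if
\[
\Pr_q[f_x(q)=f_{x'}(q)]>n^{-\varepsilon u}.
\]

\begin{definition}
\label{def:sep}
The sequence $\O$ is \emph{separating} if there is a constant $\varepsilon>0$ such that, for all the choices above and every $x$, a random outcome $x'$ is close to $x$ with probability at most $2^{-|X|}$.
\end{definition}

\begin{lemma}
\label{lem:main}
Every separating sequence is well-behaved, with $\kappa=2/3$ and $\beta=4$.
\end{lemma}

We prove the lemma in Section~\ref{sec:main}, after deducing the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:omv}]
Here $u=n$. Choose a constant $\varepsilon>0$ with $|\F|\ge n^{4\varepsilon}$. Let $U$ be the set of entries updated in $X$, and let $m:=|U|$. Then $m\ge|X|/2$ and $|X|\ge n^{4/3}$. These updates come from at most $m/n+2$ rounds, so each row and each column contains at most $m/n+2$ entries of $U$.

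Fix $x$. For a random $x'$, the difference $D$ of the two matrices at the time of the query is uniform among the $|\F|^m$ matrices that vanish outside $U$. Since $\Pr_v[Dv=0]=|\F|^{-\rank D}$, closeness implies $r:=\rank D<n/4$. We count such matrices. Choose sets $I$ of $r$ rows and $J$ of $r$ columns with $D_{I,J}$ invertible. The columns in $J$ span all columns, so
\[
D=D_{*,J}\,D_{I,J}^{-1}\,D_{I,*}.
\]
Thus $D$ is determined by $I$, $J$ and its values on the entries of $U$ in these rows and columns. There are at most $4^n$ choices of $(I,J)$ and at most $2r(m/n+2)\le m/2+n$ such entries. Therefore
\[
\Pr[x'\text{ is close to }x]\le 4^n|\F|^{\,n-m/2}\le 2^{|X|}\,|\F|^{-|X|/5}\le2^{-|X|}.
\]
So $\O$ is separating, and Lemma~\ref{lem:main} applies.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:main}}
\label{sec:main}

Let $\gamma=\lg^4n$. Fix a data structure and consecutive intervals $X,Y$ that satisfy conditions~(1) and~(2) of Definition~\ref{def:wb}, where
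\begin{equation}
\label{eq:sizes}
|X|\ge\gamma|Y|/2\qquad\text{and}\qquad|Y|\ge N^{2/3}\ge un^{1/3}.
\end{equation}
Consider any query position in $Y$. Let $R$ be the number of crossing reads made by this query, and put $\tau:=\lfloor10\,\E[R]\rfloor$. We will show that
\begin{equation}
\label{eq:goal}
\tau\ge\varepsilon u\lambda/9.
\end{equation}
As $Y$ contains at least $|Y|/(3u)$ queries, this gives $\E[C(X,Y)]\ge\varepsilon\lambda|Y|/270$, so condition~(3) fails for $\delta=\varepsilon/270$. In proving~\eqref{eq:goal} we may assume that $\tau\le u\lg n$.

Let $Y'$ be the part of $Y$ before the query. Call an execution \emph{good} if the query is answered correctly and
\[
|P(X)|\le10|X|\lg^2n,\qquad|P(Y')|\le10|Y|\lg^2n,\qquad R\le\tau.
\]
By Markov's inequality, this has probability at least $1-\frac13-\frac3{10}>\frac13$. Fix the coins, and all inputs other than $x$ and $q$, so that the probability remains at least $1/3$. Now the memory state $S$ at the start of $X$ is fixed. The sets $P(X)$ and $P(Y')$ and the memory just before the query depend only on $x$, and $q$ is independent of $x$.

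A \emph{patch} $\pi$ is a set of cell addresses with a content for each. Let $g_\pi(q)$ be the output of the query algorithm on $q$ when the memory is $S$ overwritten by $\pi$ (or a dummy symbol if there is no output). The next two claims bound, from below and from above, how well a small family of patches can predict the answer.

\begin{claim}
\label{cl:sample}
There is a map $z$ from outcomes to patches that takes at most $2^{|X|/2}$ values and satisfies
\[
\rho:=\Pr_{x,q}\bigl[g_{z(x)}(q)=f_x(q)\bigr]\ge\gamma^{-\tau}/3 .
\]
\end{claim}

\begin{proof}
Fix $x$, and let $G_x$ be the set of queries $q$ for which $(x,q)$ is good. If $G_x$ is empty, let $z(x)$ be empty. Otherwise put $s:=\lceil|P(X)|/\gamma\rceil+\tau$ and pick a uniformly random $s$-subset $A\subseteq P(X)$, taking $A=P(X)$ if $s\ge|P(X)|$. Since $s-\tau\ge|P(X)|/\gamma$, any given set of at most $\tau$ cells of $P(X)$ lies in $A$ with probability at least $\gamma^{-\tau}$. We can therefore fix $A$ so that
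\[
\Pr_q[\,q\in G_x\text{ and all its crossing reads are to }A\,]\ge\gamma^{-\tau}\Pr_q[q\in G_x].
\]
Let $z(x)$ consist of the cells in $A\cup P(Y')$, with their contents just before the query.

The patched memory can differ from the true memory only in cells that were written during $X$ and lie outside $A\cup P(Y')$. A query in the displayed event never reads such a cell before writing it, since that read would be crossing. It therefore runs identically on both memories, and returns $f_x(q)$. Averaging over $x$ gives $\rho\ge\gamma^{-\tau}/3$.

Finally, by~\eqref{eq:sizes} and $\tau\le u\lg n$, the number of cells in $z(x)$ is at most
\[
10|X|\lg^2n/\gamma+1+\tau+10|Y|\lg^2n=O(|X|/\lg^2n).
\]
An address and a content take $O(\lg n)$ bits, so there are $2^{O(|X|/\lg n)}\le2^{|X|/2}$ such patches.
\end{proof}

\begin{claim}
\label{cl:collision}
We have $\rho^2\le n^{-\varepsilon u}+2^{-|X|/2}$.
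\end{claim}

\begin{proof}
Draw $x$, let $\pi:=z(x)$, and draw a second outcome $x'$ conditioned on $z(x')=\pi$. Draw $q$ independently of both. Given $\pi$ and $q$, the outcomes $x$ and $x'$ are independent, and each has the answer $g_\pi(q)$ with the same probability $h(\pi,q)$. By the Cauchy--Schwarz inequality,
\[
\Pr[f_x(q)=f_{x'}(q)]\ge\E[h^2]\ge\E[h]^2=\rho^2 .
\]
On the other hand, let $p_\pi>0$ be the probability of the patch $\pi$. Conditioning on $z(x')=\pi$ increases probabilities by a factor of at most $1/p_\pi$. So Definition~\ref{def:sep} gives
\[
\Pr[x,x'\text{ are close}]\le\sum_\pi p_\pi\cdot\frac{2^{-|X|}}{p_\pi}\le2^{-|X|/2}.
\]
Outcomes that are not close agree on $q$ with probability at most $n^{-\varepsilon u}$. Hence $\Pr[f_x(q)=f_{x'}(q)]\le n^{-\varepsilon u}+2^{-|X|/2}$.
\end{proof}

By~\eqref{eq:sizes} we have $2^{-|X|/2}\le n^{-\varepsilon u}$, so the two claims yield $\gamma^{-2\tau}\le18\,n^{-\varepsilon u}$. Taking logarithms,
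\[
8\tau\lg\lg n\ge\varepsilon u\lg n-\lg18 .
\]
This proves~\eqref{eq:goal}, and with it Lemma~\ref{lem:main}. \qed

\section{Proof of Theorem~\ref{thm:poly}}
\label{sec:poly}

\subsection{Defining the random input sequence \texorpdfstring{$\O$}{O}}

We use the same sequence as~\cite{BHN}. For $j=1,\dots,n$, round $j$ assigns a uniformly random value to $r_j$ and then queries a uniformly random point of $\F$. All choices are independent.

\subsection{Proving that \texorpdfstring{$\O$}{O} is well-behaved}

We check Definition~\ref{def:sep} with $u=1$ and any constant $\varepsilon>0$ such that $|\F|\ge n^{1+\varepsilon}$. The interval $X$ sets $m$ roots, where $|X|/3\le m\le n$. Two distinct polynomials of degree $n$ agree on at most an $n/|\F|\le n^{-\varepsilon}$ fraction of $\F$. So if $x'$ is close to $x$, then $f_x$ and $f_{x'}$ are the same polynomial. After cancelling the factors that $X$ does not set, we see that each of the $m$ roots chosen in $x'$ is among the $m$ roots chosen in $x$. This has probability at most
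\[
(m/|\F|)^m\le n^{-\varepsilon|X|/3}\le2^{-|X|}.
\]
Thus $\O$ is separating, and it is well-behaved by Lemma~\ref{lem:main}. \qed

\begin{thebibliography}{99}

\bibitem{BHN}
S.~Bhattacharya, M.~Henzinger, and S.~Neumann.
New amortized cell-probe lower bounds for dynamic problems.
arXiv:1902.02304, 2019.

\bibitem{CGL}
R.~Clifford, A.~Gr{\o}nlund, and K.~G. Larsen.
New unconditional hardness results for dynamic and online problems.
In \emph{FOCS}, 2015. arXiv:1504.01836.

\bibitem{FS}
M.~L. Fredman and M.~E. Saks.
The cell probe complexity of dynamic data structures.
In \emph{STOC}, 1989.

\bibitem{GRW}
A.~Golovnev, O.~Regev, and O.~Weinstein.
The minrank of random graphs.
arXiv:1607.04842, 2016.

\bibitem{ILL}
R.~Impagliazzo, L.~A. Levin, and M.~Luby.
Pseudo-random generation from one-way functions.
In \emph{STOC}, 1989.

\bibitem{Ko1}
Y.~K. Ko.
An $\Omega((\log n/\log\log n)^2)$ cell-probe lower bound for dynamic Boolean data structures.
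In \emph{FOCS}, 2026. arXiv:2603.25914.

\bibitem{Ko2}
Y.~K. Ko.
Amortized cell-probe lower bounds for dynamic Boolean problems.
arXiv:2611.11508, 2026.

\bibitem{Lar1}
K.~G. Larsen.
The cell probe complexity of dynamic range counting.
In \emph{STOC}, 2012. arXiv:1105.5933.

\bibitem{Lar2}
K.~G. Larsen.
Higher cell probe lower bounds for evaluating polynomials.
In \emph{FOCS}, 2012.

\bibitem{LWY}
K.~G. Larsen, O.~Weinstein, and H.~Yu.
Crossing the logarithmic barrier for dynamic Boolean data structure lower bounds.
In \emph{STOC}, 2018. arXiv:1703.03575.

\bibitem{PTW}
R.~Panigrahy, K.~Talwar, and U.~Wieder.
Lower bounds on near neighbor search via metric expansion.
In \emph{FOCS}, 2010.

\bibitem{Siegel}
A.~Siegel.
On universal classes of extremely random constant-time hash functions.
\emph{SIAM Journal on Computing}, 33(3), 2004.

\bibitem{WY}
O.~Weinstein and H.~Yu.
Amortized dynamic cell-probe lower bounds from four-party communication.
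In \emph{FOCS}, 2016. arXiv:1604.03030.

\bibitem{Yao}
A.~C. Yao.
Should tables be sorted?
\emph{Journal of the ACM}, 28(3), 1981.

\end{thebibliography}

\end{document}
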